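# Folds are connected sums: a short proof of the signature formula for hyperelliptic broken Lefschetz fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayano and Sato expressed the signature of a hyperelliptic directed broken Lefschetz fibration through Endo's local signatures and one homomorphism for each fold. We give a short proof, for all genera and all types of fold. Attaching an untwisted round handle away from the vanishing cycles of a Lefschetz fibration amounts to a connected sum. Hence the fold homomorphism is just the change in Endo's local signature across the fold. The proof uses neither Meyer's cocycle nor Wall's non-additivity theorem.

## 1. Introduction

### Previous work

Extending Matsumoto's work in low genus [12], Endo [5] showed that the signature of a hyperelliptic Lefschetz fibration is a sum of local terms. Hayano and Sato [9] extended this to hyperelliptic directed broken Lefschetz fibrations; see also the survey [3].

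Theirs is the only proof of the extension that I know. It has four ingredients:

1. The fold term is defined using Endo's cobounding function for Meyer's cocycle.
2. A five-dimensional cobordism shows that this term is a homomorphism.
3. It is evaluated using Wall's non-additivity theorem and Sato's class function [14].
4. Generators of its domain come from a structural study of curve stabilizers, which rests on an equivariant isotopy lemma from [10].

### What is new

We replace ingredients 1–3 by the decomposition $S^3=(S^1\times D^2)\cup(D^2\times S^1)$ and a double cover that untwists every fold. Ingredient 4 becomes a short lemma. We also obtain a single formula, (1) below, for all the fold homomorphisms.

Sections 3 and 4 deduce the theorem from Endo's formula for unbroken fibrations. Section 5 proves that formula too, so no local signature formula is assumed. No result of [9] or [10] is used.

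The geometry behind our main lemma is Perutz's connected sum of broken fibrations [13, §6.2]; see also Baykur [2]. The new point is to use it to compute the signature of round cobordisms.

### Statement

A *hyperelliptic surface* is a closed oriented surface $F$, possibly disconnected, with an orientation-preserving involution $\iota$ that acts on each component with quotient a sphere. Let $\mathcal H(F)$ be the group of mapping classes of diffeomorphisms that commute with $\iota$ and preserve each component.

All curves are simple and closed. A curve $a$ is *symmetric* if it is isotopic to an $\iota$-invariant curve. Equivalently, the right-handed Dehn twist $t_a$ lies in $\mathcal H(F)$. (In genus at most one every curve is symmetric. In higher genus, use geodesics of an invariant hyperbolic metric.) For a symmetric curve in a component of genus $g$, Endo's local signature is
$$
\sigma_F(a)=\begin{cases}-\dfrac{g+1}{2g+1}&\text{if $a$ is nonseparating},\\[2mm] \dfrac{4k(g-k)}{2g+1}-1&\text{if $a$ separates it into genera $k$ and $g-k$.}\end{cases}
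$$
In particular $\sigma_F(a)=-1$ if $a$ is inessential.

For a curve $d\subset F$, let $N=S^1\times I$ be an annular neighbourhood, where $I=[-1,1]$. Put
$$P=\overline{F\setminus N},\qquad F'=P\cup(D^2\times\partial I).$$
Thus $F'$ is $F$ surgered along $d$. Let $d_\pm\subset\operatorname{Int}P$ be the two push-offs of $d$.

If $d$ is symmetric, we take $d$ and $N$ invariant; on a sphere we take $d$ to be the equator. Then $\iota|_P$ extends to make $F'$ hyperelliptic. Let $\mathcal H(F,d)\subset\mathcal H(F)$ consist of the classes that preserve $d$ and, if $d$ separates its component, each side of $d$. Call a curve in $\operatorname{Int}P$ *admissible* if it is symmetric in both $F$ and $F'$. The invariant curves in $\operatorname{Int}P$ and the curves $d_\pm$ are admissible.

Now let $M$ be a closed oriented four-manifold and $f:M\to S^2$ a *directed broken Lefschetz fibration*. This means the following.

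- The singularities of $f$ are Lefschetz points and indefinite folds, and $f$ is injective on them.
- The fold circles map onto $m$ parallels, and all Lefschetz critical values lie in the northern cap.
- Crossing the $i$th parallel southwards surgers the fibre $F_i$ along a curve $d_i$, so $F_{i+1}=F_i'$.

Let $a_1,\dots,a_n\subset F_1$ be the Lefschetz vanishing cycles. Let $\varphi_i$ be the monodromy of $F_i$ along a parallel just north of the $i$th fold, oriented as the boundary of its northern side. The fibration is *hyperelliptic* if $F_1$ has a hyperelliptic involution for which every $a_j$ is symmetric, and every $d_i$ is symmetric for the involution inherited by $F_i$.

**Theorem.**

(a) *There is a unique homomorphism $h_{F,d}:\mathcal H(F,d)\to\mathbb Q$ such that*
$$h_{F,d}(t_a)=\sigma_{F'}(a)-\sigma_F(a)\quad\text{for every admissible curve }a.\tag{1}$$

(b) *For every hyperelliptic directed broken Lefschetz fibration, $\varphi_i\in\mathcal H(F_i,d_i)$ and*
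$$\operatorname{Sign}M=\sum_{i=1}^m h_{F_i,d_i}(\varphi_i)+\sum_{j=1}^n\sigma_{F_1}(a_j).$$

By (1), $h=h_{F,d}$ sees only the component containing $d$, of genus $g$ say. Also $h(\iota)=0$, because $\mathbb Q$ is torsion-free. Let $c_1,\dots,c_{2g+1}$ be the standard chain of invariant curves. Formula (1) gives the following values.

- If $d=c_{2g+1}$, then
$$h(t_d)=-1+\frac{g+1}{2g+1}=-\frac g{2g+1},\qquad h(t_{c_i})=-\frac g{2g-1}+\frac{g+1}{2g+1}=-\frac1{4g^2-1}\quad(i\le 2g-1).$$
- If $d$ is separating and $c_i$ lies on a side of genus $k$, then $h(t_{c_i})=\frac{g+1}{2g+1}-\frac{k+1}{2k+1}$.
- If $d$ is inessential, then $h=0$.

These are the values listed in [9, Proposition 1.3], and (b) is [9, Theorem 1.1]. Section 6 checks directly that $h$ agrees with the definition in [9].

## 2. Background

### Classical facts

We use the following facts, together with generation of mapping class groups by Dehn twists and of braid groups by half twists.

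**(N) Novikov additivity.** Signature is additive when oriented four-manifolds are glued along whole boundary components.

**(H) Hirzebruch's formula** [11]. If $Y\to W$ is a double cover of closed oriented four-manifolds, branched along a closed oriented surface $B\subset W$, then $\operatorname{Sign}Y=2\operatorname{Sign}W-\frac12B\cdot B$.

**(BH) Birman–Hilden** [4], [6, §9.4]. Let $F$ be connected of genus $g\ge1$, and let $p:F\to S^2$ be the quotient map, with branch set $\Delta$ of $2g+2$ points.

- The nonseparating invariant curves are the preimages of arcs joining two points of $\Delta$. Their twists lift the half twists along those arcs, and they generate $\mathcal H(F)$.
- If $g\geq2$, isotopic equivariant diffeomorphisms are equivariantly isotopic, and $\mathcal H(F)/\langle\iota\rangle\cong\operatorname{Mod}(S^2,\Delta)$. If $g=1$, the isotopy statement holds for diffeomorphisms fixing a chosen ramification point.

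**(C) Cutting** [6, §3.6]. Let $d$ be essential. Cutting along $d$ and capping gives a homomorphism from the stabilizer of $d$ in $\operatorname{Mod}(F)$ to $\operatorname{Mod}(F')$. The kernel of $\operatorname{Mod}(P,\partial P)\to\operatorname{Mod}(F)$ is generated by $t_{d_+}t_{d_-}^{-1}$.

If $d$ is inessential, then $F'\cong F\sqcup S^2$, and cutting and capping sends a side-preserving class $\varphi$ to $\varphi\sqcup\mathrm{id}$.

### The pieces of a fibration

Let $w=t_{b_1}^{\varepsilon_1}\cdots t_{b_r}^{\varepsilon_r}$, with $\varepsilon_j=\pm1$, be a word in Dehn twists on a compact oriented surface $S$. Let $X_S(w)\to D^2$ be the corresponding achiral Lefschetz fibration [8, Ch. 8]. It is $S\times D^2$ with 2-handles attached along the $b_j$ in successive fibres, with framing $-\varepsilon_j$ relative to the fibre. Over $\partial D^2$ it is the mapping torus of $w$.

Let $T$ be a diffeomorphism of $F$ that acts on $N$ as the identity or as $(z,s)\mapsto(\bar z,-s)$. By the same formulas, $T$ extends over the trace of the surgery,
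$$(F\times[0,1])\cup_{N\times1}(D^2\times I).$$
The mapping torus $R_T$ of this extension is the *round cobordism*. It runs from the mapping torus of $T$ to that of the induced diffeomorphism $T'$ of $F'$. It depends only on the isotopy class of $T$ rel $N$.

Over an annulus around a fold image, the angular component of $f$ is a fibration over $S^1$. The radial component is a fibrewise Morse function with one critical point, of index 2. So this part of $M$ is some $R_T$; this is the standard description of a fold [1, 2]. Therefore
$$M=X_{F_1}(u)\cup R_{T_1}\cup\dots\cup R_{T_m}\cup-X_{F_{m+1}}(v),\tag{2}$$
where $u=t_{a_1}\cdots t_{a_n}$, $[T_i]=\varphi_i$, and $v$ is the empty word. All gluings are isomorphisms of bundles over $S^1$.

### The unbroken formula

Call a word *symmetric* or *admissible* if all its curves are. For a symmetric word put $\sigma_F(w)=\sum_j\varepsilon_j\sigma_F(b_j)$. We use Endo's formula in the following form, proved in Section 5.

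**Proposition E.** *If symmetric words $u,v$ represent the same mapping class of $F$, then*
$$\operatorname{Sign}X_F(u)-\operatorname{Sign}X_F(v)=\sigma_F(u)-\sigma_F(v).$$

## 3. Two lemmas

The first lemma does not involve $\iota$.

**Lemma 1 (a fold is a connected sum).** *For every word $w$ in twists along curves in $\operatorname{Int}P$,*
$$\operatorname{Sign}R_w=\operatorname{Sign}X_{F'}(w)-\operatorname{Sign}X_F(w).$$

*Proof.* The curves miss $N$, so $X_F(w)=X_P(w)\cup(S^1\times I\times D^2)$. Up to a collar, attaching $R_w$ adds $D^2\times I\times S^1$ along $S^1\times I\times S^1$. Since $(S^1\times D^2)\cup(D^2\times S^1)=S^3$, we get
$$X_F(w)\cup R_w=X_P(w)\cup(S^3\times I).$$
On the other hand, with $D^4=D^2\times D^2$,
$$X_{F'}(w)=X_P(w)\cup(D^4\times\partial I).$$
In both cases $X_P(w)$ is attached along the same two solid tori $\partial P\times D^2\subset S^3\times\partial I$. So the first manifold is obtained from the second by deleting two interior balls and identifying the resulting spheres. This does not change the intersection form. Now apply (N). ∎

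**Lemma 2.** *Every $\varphi\in\mathcal H(F,d)$ equals $w$ or $\iota w$ for some admissible word $w$. In particular, $\varphi^2$ is represented by an admissible word.*

*Proof.* On the components not containing $d$, both $\varphi$ and $\iota\varphi$ are products of symmetric twists by (BH). So assume $F$ is connected, of genus $g$. If $d$ bounds a disc, write $\varphi$ as a symmetric word and push its curves off the disc and $N$. If $g=1$ and $d$ is essential, its stabilizer in $SL_2(\mathbb Z)$ is $\{\pm t_d^r\}$, and $\iota=-1$.

Now let $g\ge2$ and let $d$ be essential. If $d$ separates, let $\delta$ be the circle $p(d)$. Otherwise let $\delta$ bound a thin disc around the arc $p(d)$. In either case $\delta$ has at least two branch points on each side, and a power of $t_d$ projects to $t_\delta^2$.

Since $\varphi$ commutes with $t_d$, its image $\bar\varphi\in\operatorname{Mod}(S^2,\Delta)$ commutes with $t_\delta^2$. Hence $\bar\varphi$ preserves $\delta$ up to isotopy [6, §3.3]. It does not exchange the two discs bounded by $\delta$. Indeed, if $d$ is nonseparating they contain $2$ and $2g>2$ branch points, and if $d$ is separating then $\varphi$ preserves its sides.

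So $\bar\varphi$ is a product of braids in the two discs, hence of half twists along a chain of arcs in each. In the thin disc the chain is the single arc $p(d)$. Lift these half twists, replacing $d$ by $d_+$ where it occurs. This gives an admissible word $w$, and $\varphi\in\{w,\iota w\}$ by (BH). ∎

## 4. Proof of the theorem

### Part (a)

Uniqueness follows from Lemma 2. If $d$ is inessential, $h=0$ satisfies (1). Let $d$ be essential. For admissible $w$ define
$$\lambda(w)=\sigma_{F'}(w)-\sigma_F(w),\qquad h(w)=h(\iota w)=\lambda(w).$$
Since $\iota$ is a central involution and $\lambda$ is additive, this is a well-defined homomorphism provided $\lambda(w)=0$ whenever $w$ represents $1$ or $\iota$.

After squaring, we may assume that $w$ represents $1$. By (C), appending a power of $t_{d_+}t_{d_-}^{-1}$ makes $w$ isotopic to the identity rel $N$, and this does not change $\lambda(w)$. Then $R_w\cong R_{\mathrm{id}}$. Lemma 1, applied to $w$ and to the empty word, gives
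$$\operatorname{Sign}X_{F'}(w)-\operatorname{Sign}X_F(w)=0.$$
As $w$ is trivial on both $F$ and $F'$, the left side equals $\lambda(w)$ by Proposition E. ∎

### Part (b)

It costs nothing to allow arbitrary symmetric words $u,v$ in (2). We prove
$$\operatorname{Sign}M=\sigma_{F_1}(u)+\sum_{i=1}^mh_{F_i,d_i}(\varphi_i)-\sigma_{F_{m+1}}(v).\tag{3}$$

*The monodromies lie in the right groups.* The class $[T_m']=v$ preserves all components. By descending induction, so does every $T_i'$. Hence $T_i$ preserves the sides of $d_i$ whenever $d_i$ separates. Also $\varphi_1=u\in\mathcal H(F_1)$. If $\varphi_i\in\mathcal H(F_i)$, it therefore lies in $\mathcal H(F_i,d_i)$ and equals $w$ or $\iota w$ as in Lemma 2. Cutting and capping shows that $[T_i']$ equals $w$ or $\iota w$ on $F_{i+1}$, so it lies in $\mathcal H(F_{i+1})$. By induction, $\varphi_i\in\mathcal H(F_i,d_i)$ for all $i$.

*Doubling.* Pull $M$ back by the map $z\mapsto z^2$ of the base, branched at a regular value in each polar cap. The resulting double cover $\widetilde M$ is branched along two regular fibres. These have self-intersection zero, so $\operatorname{Sign}\widetilde M=2\operatorname{Sign}M$ by (H). The manifold $\widetilde M$ has a decomposition (2) with data
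$$w_0=u^2,\qquad T_1^2,\dots,T_m^2,\qquad w_{m+1}=v^2.$$
Each $T_i^2$ is the identity on the annulus $N_i$ around $d_i$.

*The folds.* For $1\le i\le m$, Lemma 2 gives an admissible word $w_i$ representing $T_i^2$ on $F_i$, and hence $(T_i')^2$ on $F_{i+1}$. We can choose it so that
$$\operatorname{Sign}R_{T_i^2}=\operatorname{Sign}X_{F_{i+1}}(w_i)-\operatorname{Sign}X_{F_i}(w_i).\tag{4}$$

If $d_i$ is essential, use (C) as in part (a) to make $w_i$ isotopic to $T_i^2$ rel $N_i$. Then (4) is Lemma 1.

If $d_i$ bounds a disc, both sides of (4) vanish. Indeed, $X_{F_{i+1}}(x)=X_{F_i}(x)\sqcup(S^2\times D^2)$ for every word $x$ whose curves miss the disc and $N_i$. We may take $w_i$ to be such a word, so the right side is zero. Also $T_i^2$ is isotopic rel $N_i$ to such a word, not necessarily symmetric, so the left side is zero by Lemma 1.

*Summation.* By (N) and (4),
$$2\operatorname{Sign}M=\sum_{i=1}^{m+1}\bigl(\operatorname{Sign}X_{F_i}(w_{i-1})-\operatorname{Sign}X_{F_i}(w_i)\bigr).$$
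On $F_i$, the symmetric words $w_{i-1}$ and $w_i$ represent the same class. So Proposition E gives
$$
\begin{aligned}
2\operatorname{Sign}M&=\sum_{i=1}^{m+1}\bigl(\sigma_{F_i}(w_{i-1})-\sigma_{F_i}(w_i)\bigr)\\
&=\sigma_{F_1}(u^2)+\sum_{i=1}^m\bigl(\sigma_{F_{i+1}}(w_i)-\sigma_{F_i}(w_i)\bigr)-\sigma_{F_{m+1}}(v^2).
\end{aligned}
$$
By (1), the $i$th term of the last sum is $h_{F_i,d_i}(\varphi_i^2)$. Dividing by two gives (3). ∎

## 5. Proof of Proposition E

Step 1 is the familiar branched cover computation; compare [7, 15, 16]. Step 2 derives the separating values from Lemma 1. We may assume that $F$ is connected, of genus $g$.

### Step 1: all curves are nonseparating

Here $g\geq1$, unless both words are empty. Represent the curves as preimages of arcs in $S^2$. If $g=1$, choose all the arcs to miss one fixed branch point.

Then $X_F(u)$ is a double cover of $S^2\times D^2$. Its branch surface is traced out by $2g+2$ moving points, and for each letter two of them collide along the corresponding arc. In a fibre coordinate $x$ and a base coordinate $t$, the collision is $x^2=t$ for a positive letter and $x^2=\bar t$ for a negative one. Indeed, the double covers $y^2=x^2-t$ and $y^2=x^2-\bar t$ are the two Lefschetz models, with vanishing cycle the preimage of the arc. The same applies to $v$.

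By (BH), the boundaries of $X_F(u)$ and $X_F(v)$ are equivariantly isomorphic bundles. Thus $Y=X_F(u)\cup-X_F(v)$ doubly covers an $S^2$-bundle $W\to S^2$, branched along a closed surface $B$. Orient $B$ as a branched cover of the base. The signed number $\ell$ of collisions is the exponent sum of $u$ minus that of $v$.

Let $V$ be the vertical tangent bundle of $W$, and let $K$ be the Poincaré dual of its Euler class. The projection from $V|_B$ to the normal bundle of $B$ is an oriented isomorphism away from the collisions. Near a collision it is multiplication by $2x$. This zero has index $+1$ in the first model, where $x$ orients $B$, and $-1$ in the second, where $\bar x$ does. Hence
$$B\cdot B-K\cdot B=\ell.$$

Reduce the structure group of $W$ to rotations about an axis. Then $K$ is the sum of the two polar sections, which are disjoint and have opposite self-intersections. So $K\cdot K=0$, $K$ meets the fibre twice, and $\operatorname{Sign}W=0$.

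The class $B-(g+1)K$ is orthogonal to the fibre. Since $b_2(W)=2$, it is a multiple of the fibre and has square zero. Thus $B\cdot B=(2g+2)K\cdot B$, and therefore $B\cdot B=\frac{2g+2}{2g+1}\ell$. By (N) and (H),
$$\operatorname{Sign}X_F(u)-\operatorname{Sign}X_F(v)=\operatorname{Sign}Y=-\frac{g+1}{2g+1}\,\ell=\sigma_F(u)-\sigma_F(v).$$

### Step 2: removing separating curves

Put $\mu_F(w)=\operatorname{Sign}X_F(w)-\sigma_F(w)$. Replacing a letter $t_a$ of $w$ by a symmetric word $x$ for the same class cuts out $X_F(t_a)$ and glues in $X_F(x)$. By (N), this changes $\mu_F(w)$ by $\mu_F(x)-\mu_F(t_a)$. Inverse letters are handled by reversing orientation. By Step 1, it suffices to find, for each separating symmetric curve $a$, a word $x$ in nonseparating symmetric curves that represents $t_a$ and has $\mu_F(x)=\mu_F(t_a)$.

If $a$ is inessential, then $X_F(t_a)=(F\times D^2)\#\overline{\mathbb{CP}}{}^2$ has signature $-1=\sigma_F(a)$. So the empty word works.

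Otherwise let $a$ cut off genus $k$, with $0<k<g$, and let $F'$ be the surgery along $d=a$. Take a chain $c_1,\dots,c_{2k}$ of invariant curves on that side, and let $a_+$ be the push-off of $a$ into that side. By the chain relation [6, Proposition 4.12], the word
$$x=(t_{c_1}\cdots t_{c_{2k}})^{4k+2},$$
of length $4k(2k+1)$, is isotopic to $t_{a_+}$ rel $N$. The two words therefore have the same round cobordism, and Lemma 1 gives
$$\operatorname{Sign}X_F(t_a)-\operatorname{Sign}X_F(x)=\operatorname{Sign}X_{F'}(t_{a_+})-\operatorname{Sign}X_{F'}(x).$$
In $F'$ the curve $a_+$ is inessential, and $x$ is a relator in nonseparating twists on a component of genus $k$. By the cases already proved, the right side is $-1+4k(k+1)$. On the other hand,
$$\sigma_F(a)-\sigma_F(x)=-1+\frac{4k\bigl((g-k)+(2k+1)(g+1)\bigr)}{2g+1}=-1+4k(k+1).$$
Hence $\mu_F(x)=\mu_F(t_a)$. ∎

## 6. Agreement with the original definition

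This section only matches our notation with that of [9].

By Proposition E, $\mu_F$ is a function on $\mathcal H(F)$. The manifold $X_F(uv)$ is the union of $X_F(u)$, $X_F(v)$ and the $F$-bundle $E_{u,v}$ over a pair of pants with monodromies $u$ and $v$. By (N),
$$\mu_F(u)+\mu_F(v)-\mu_F(uv)=-\operatorname{Sign}E_{u,v}.$$
This is the equation that defines the Meyer function used in [9]. So $\mu_F$ is that function, summed over the components of $F$.

Given $\varphi=[T]\in\mathcal H(F,d)$, choose symmetric words $u$ for $[T]$ and $v$ for $[T']$. Applying (3) and (N) to $X_F(u)\cup R_T\cup-X_{F'}(v)$ gives
$$h_{F,d}(\varphi)=\operatorname{Sign}R_T+\mu_F([T])-\mu_{F'}([T']).$$
The right side is Hayano and Sato's definition of their homomorphism.
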